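\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Self-consistent parametrization of the transfer matrix: localization length of the one-dimensional Anderson model with accuracy uniform in energy and disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the inverse localization length of the one-dimensional Anderson model to an explicit $N\times N$ linear system. The method converges, with computable error bars, for every disorder distribution with a logarithmic moment. For Gaussian disorder we prove that the relative error is at most $C\exp(-0.4N^{2/3})$, with one constant $C$ for all energies and all disorder strengths. For the box distribution the relative error decays faster than any power of $N$, uniformly down to zero disorder.
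\end{abstract}

\maketitle

\section{Introduction}

On a chain with independent random site energies, arbitrarily weak disorder localizes an electron \cite{Anderson,Ishii}. The localization length $\xi$ is the basic scale of the problem, yet closed formulas for it are rare. The Lorentzian distribution gives one \cite{Lloyd,Ishii}. Another was found recently for a special distribution, along two curves in the energy--disorder plane \cite{Muminov}.

Weak disorder is usually treated perturbatively. The band center and the band edges need separate expansions \cite{KW,DG,IRT}, and rigorous treatments of the anomalies include \cite{CK,SB}. These results are asymptotic. They do not deliver a prescribed accuracy at a given disorder.

We consider the equation $\psi_{i-1}+\psi_{i+1}=(E-\epsilon_i)\psi_i$ with $\epsilon_i=\sigma\omega_i$ and $\sigma>0$. The $\omega_i$ are independent copies of a nonconstant real random variable $\omega$ with $\av{\ln(1+|\omega|)}<\infty$. The quantity to be calculated is
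\begin{equation}
\gamma=\frac1\xi=\lim_{L\to\infty}\frac1L\av{\ln\|\mathbf T_L\cdots\mathbf T_1\|},\qquad
\mathbf T_i=\begin{pmatrix}E-\epsilon_i&-1\\1&0\end{pmatrix}.
\end{equation}

Kang, Qin and Wang \cite{KQW} avoided sampling by solving the integral equation for the stationary distribution of an angle on a mesh. Their method needs a nonsingular distribution and has no error bound, and they reported that small $\sigma$ or large $E$ requires a finer mesh. Rigorous methods have been developed for related problems. Determinant expansions converge very fast, but require positive matrices \cite{Pollicott,JM}, and so do not apply inside the spectrum. Discretizations of the projective line handle finitely many matrices, with an error that is a power of the mesh size \cite{BD}. Fourier truncation converges exponentially for maps with additive Gaussian noise \cite{GLMN}, but it rests on the damping of high modes by noise of fixed strength. We know of no convergence rate that remains valid as $\xi\to\infty$.

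In this paper we adapt the angle to $E$ and $\sigma$ by one algebraic equation. This leads to the approximation $\gamma_N$ of Eq.~(\ref{eq:scheme}), for which we prove the following, for all $N\ge1$.
\begin{itemize}
\item[(A)] For every distribution as above, including the binary one, $\gamma_N\to\gamma$, with a computable error bar that tends to zero. If $\omega$ has a finite moment of some positive order, the error decays at least as a power of $N$.
\item[(B)] If $\omega$ is a standard Gaussian, there is an absolute constant $C$ such that
\begin{equation}
|\gamma_N-\gamma|\le C\gamma\,e^{-0.4N^{2/3}}\qquad\text{for all }E\in\mathbb R,\ \sigma>0.
\label{eq:main}
\end{equation}
\item[(C)] Let $\omega$ have mean zero and a lower semicontinuous density supported in $[-1,1]$, such as the box distribution. For all $k,B>0$ there is $C$ such that $|\gamma_N-\gamma|\le C\gamma N^{-k}$ whenever $|E|\le B$ and $0<\sigma\le B$.
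\end{itemize}
The main results are (B) and (C). They bound the relative error, and they hold through the anomalies and all their crossover regions.

Several ingredients have earlier sources. Infinite linear systems for $\gamma$ go back to Kirkman and Pendry \cite{KP}, and the role of the holomorphic representations of $\mathrm{SL}(2,\mathbb R)$ is explained in \cite{CTT}. Spectral gaps were derived from uncertainty principles in \cite{SVW}. The Hilbert space embedding of the hyperbolic plane \cite{FH}, the variance formula for harmonic cocycles (see \cite{EO}) and complex shifts of the site energies \cite{ET} are also known. What we add is the self-consistent parametrization and the estimates that are uniform in it.

\section{Parametrization of the transfer matrix}

The matrix $\mathbf T_i$ acts on the ratio $x$ of consecutive amplitudes by $x\mapsto E-\sigma\omega_i-1/x$. This map preserves the upper half-plane. Let $q\in(0,1)$ solve
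\begin{equation}
\frac{qE^2}{(1+q)^2}+\frac{q\sigma^2}{1-q}=1 .
\label{eq:q}
\end{equation}
The left side increases from $0$ to $\infty$, so there is exactly one solution. Put
\begin{equation}
s=\sqrt{1-q},\qquad z_0=\frac{E}{1+q}+\frac{i\sigma}{s},\qquad \zeta=\frac{\bar z_0}{z_0},\qquad
X=\frac{x-\re z_0}{\im z_0},\qquad w=\frac{X-i}{X+i}.
\end{equation}
The variable $w$ ranges over the unit disc. We regard functions and maps as written in whichever of $x$, $X$, $w$ is convenient.

Equation~(\ref{eq:q}) says $|z_0|^2=1/q$. Hence $x\mapsto E-1/x$ sends $X=i$ to $X=iq$, with derivative $z_0^{-2}=q\zeta$. One step of the chain is therefore
\begin{equation}
g:\ X\mapsto qR(X)-s\omega ,
\label{eq:normal}
\end{equation}
where $R$ is the rotation $w\mapsto\zeta w$. In the disc,
\begin{equation}
g(w)=\frac{\bar\alpha\zeta w-\bar\beta}{\alpha-\beta\zeta w},\qquad
\alpha=1+q+is\omega,\quad \beta=s^2+is\omega,\quad |\alpha|^2-|\beta|^2=4q .
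\label{eq:g}
\end{equation}
The shrinking $1-q$ in Eq.~(\ref{eq:normal}) equals the square of the noise amplitude $s$ for every $E$ and $\sigma$. This balance is the source of the uniform estimates.

Consider holomorphic functions modulo constants, with the Dirichlet norm $\|f\|^2=\pi^{-1}\int|f'|^2\,\mathrm d^2w$. The functions $w^n/\sqrt n$, $n\ge1$, form an orthonormal basis. The norm is conformally invariant, so $f\mapsto f\circ h$ is unitary for every automorphism $h$ of the disc. Its transposed matrix is
\[
U(h)_{nk}=\sqrt{k/n}\;[w^k]\,h(w)^n ,
\]
where $[w^k]$ extracts a Taylor coefficient. Define $\Phi(w)=(w^n/\sqrt n)_{n\ge1}\in\ell^2$, so that $\|\Phi(w)\|^2=-\ln(1-|w|^2)$. The affine isometry
\[
h\cdot a=U(h)a+\Phi(h(0))
\]
of $\ell^2$ satisfies $h\cdot\Phi(w)=\Phi(h(w))$. The vectors $\Phi(w)$ include $0$ and span a dense subspace, so this is a group action. In particular
\begin{equation}
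\|h\cdot a\|=\|a-\Phi(h^{-1}(0))\| .
\label{eq:iso}
\end{equation}
We write $(\cdot,\cdot)$ for the scalar product and set
\[
A=\av{U(g)},\qquad b=\av{\Phi(g(0))},\qquad c=\av{\Phi(g^{-1}(0))} .
\]

To invert $1-A$ we need an elementary inequality. Let $f$ be holomorphic in the upper half-plane with $\|f\|=1$, and let $\nabla_df=f(\cdot+d)-f$ for real $d\neq0$. Call $\pi^{-1}\int_\Sigma|f'|^2$ the mass of $f$ in a set $\Sigma$. For a vertical strip $\Sigma$ of width $l$,
\begin{equation}
\text{mass of $f$ in }\Sigma\ \le\ \lceil l/|d|\rceil\,\|\nabla_df\| .
\label{eq:strip}
\end{equation}
To see this, cut the half-plane into strips of width $|d|$, of which $\lceil l/|d|\rceil$ cover $\Sigma$. Let $y_j^2$ be their masses, with $y_j\geq0$. Then $\sum y_j^2=1$, and the triangle inequality gives $\sum(y_{j+1}-y_j)^2\le\|\nabla_df\|^2$. Since $y_j\to0$ at both ends, $2y_j^2\le\sum_i|y_{i+1}^2-y_i^2|\le2\|\nabla_df\|$, which proves Eq.~(\ref{eq:strip}). We also use the variance identity
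\begin{equation}
1-\|\av{f(\cdot+v)}\|^2=\tfrac12\av{\|\nabla_{v-v'}f\|^2}.
\label{eq:varf}
\end{equation}
Here and below, a prime on a random quantity denotes an independent copy.

The operator $Qf=\av{f\circ g}$ has matrix $A^t$. In the variable $x$, with $S(x)=-1/x$ and $v=E-\sigma\omega$,
\[
Qf=\av{f(\cdot+v)}\circ S,\qquad Q^*f=\av{(f\circ S)(\cdot-v)}.
\]
The strip $|\re x|\le1$ and its image under $S$ cover the half-plane. So the masses of $f$ and $f\circ S$ in this strip add up to at least $1$, and Eq.~(\ref{eq:strip}) gives
\[
\|\nabla_df\|^2+\|\nabla_d(f\circ S)\|^2\ge\tfrac12\lceil2/|d|\rceil^{-2}.
\]
Now $1-|(Qf,f)|$ is at least $(1-\|Qf\|^2)/2$, and also at least $(1-\|Q^*f\|^2)/2$. Averaging these two bounds and using Eq.~(\ref{eq:varf}), we obtain for every unit vector $e\in\ell^2$
\begin{equation}
|(Ae,e)|\le1-\Delta,\qquad
\Delta=\frac1{16}\av{\left\lceil\frac{2}{\sigma|\omega-\omega'|}\right\rceil^{-2}}>0 .
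\label{eq:gap}
\end{equation}
The averaged quantity is read as $0$ when $\omega=\omega'$. Thus $A$ has spectral radius at most $1-\Delta$. Moreover $1-A$ and all its finite sections have inverses of norm at most $1/\Delta$.

Let $w_L=g_L\circ\dots\circ g_1(0)$ and $a_L=\av{\Phi(w_L)}$. Independence gives $a_{L+1}=Aa_L+b$. Hence $a_L$ converges exponentially fast to $a=(1-A)^{-1}b$. Its components are
\[
a_n=\frac{m_n}{\sqrt n},\qquad m_n=\lim_{L\to\infty}\av{w_L^n}.
\]
The $m_n$ are the Fourier coefficients of the stationary distribution of the angle $\arg w$.

We can now express $\gamma$. Put
\begin{equation}
\gamma_0=\tfrac12\av{\|\Phi(g^{-1}(0))\|^2}=\av{\ln\frac{|\alpha|}{2\sqrt q}},\qquad
u_n=\zeta^n\av{(\beta/\alpha)^n},
\end{equation}
so that $c_n=\bar u_n/\sqrt n$. Let $\mathbf M$ be the product of $L$ transfer matrices in the basis belonging to $X$. Then $\|\Phi(w_L)\|^2=2\ln\cosh\ln\|\mathbf M\|$, so $\av{\|\Phi(w_L)\|^2}/L\to2\gamma$. On the other hand, Eq.~(\ref{eq:iso}) gives
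\[
\av{\|\Phi(w_{L+1})\|^2}-\av{\|\Phi(w_L)\|^2}=2\gamma_0-2\re(a_L,c).
\]
Letting $L\to\infty$, we get the exact formula
\begin{equation}
\gamma=\gamma_0-\re(a,c)=\gamma_0-\re\sum_{n\ge1}\frac{u_nm_n}{n}.
\label{eq:gamma}
\end{equation}
Since $\av{g\cdot a}=a$, Eq.~(\ref{eq:iso}) also turns it into a variance:
\begin{equation}
2\gamma=\av{\|g\cdot a\|^2}-\|a\|^2=\tfrac12\av{\|g\cdot a-g'\cdot a\|^2}.
\label{eq:var}
\end{equation}

\section{Numerical technique}

Let $M_{nk}=[w^k]\av{g(w)^n}$. Expanding Eq.~(\ref{eq:g}) gives $M_{n0}=\av{(-\bar\beta/\alpha)^n}$ and, for $k\ge1$,
\[
M_{nk}=\zeta^k\sum_{j=1}^{\min(n,k)}\binom nj\binom{k-1}{j-1}(4q)^j
\av{\frac{(-\bar\beta)^{n-j}\beta^{k-j}}{\alpha^{n+k}}}.
\]
The method is to solve $N$ linear equations and evaluate a finite sum:
\begin{equation}
m^N_n=M_{n0}+\sum_{k=1}^NM_{nk}m_k^N\quad(1\le n\le N),\qquad
\gamma_N=\gamma_0-\re\sum_{n=1}^N\frac{u_nm^N_n}{n}.
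\label{eq:scheme}
\end{equation}

Let $\Pi$ project on the first $N$ coordinates. The vector $a^N=(m_n^N/\sqrt n)_{n\le N}$ solves $(1-\Pi A\Pi)a^N=\Pi b$, so it exists and is unique by Eq.~(\ref{eq:gap}). Subtracting the equation for $a$ gives
\begin{equation}
(1-\Pi A\Pi)(\Pi a-a^N)=\Pi A(1-\Pi)a .
\label{eq:err}
\end{equation}
Therefore $\|a-a^N\|\le(1+\Delta^{-1})\|(1-\Pi)a\|\to0$. Since $|\gamma-\gamma_N|\le\|c\|\,\|a-a^N\|$, we have $\gamma_N\to\gamma$.

For the error bar, solve also $(1-\Pi A^*\Pi)\tilde a^N=\Pi c$, and form the residuals
\[
r=b-(1-A)a^N,\qquad \tilde r=c-(1-A^*)\tilde a^N .
\]
Both tend to zero by the preceding argument, and $\Pi r=0$. We have $a-a^N=(1-A)^{-1}r$, and so
\[
(a-a^N,c)=((1-A)^{-1}r,\tilde r)+(r,\tilde a^N).
\]
The last term vanishes. Consequently
\begin{equation}
|\gamma-\gamma_N|\le\|r\|\,\|\tilde r\|/\Delta .
\label{eq:bar}
\end{equation}

No infinite series is needed to evaluate this bound. Because $r=\av{g\cdot a^N}-a^N$,
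\[
\|r\|^2=\av{\|g\cdot a^N-a^N\|^2}-\tfrac12\av{\|(g'^{-1}g)\cdot a^N-a^N\|^2}.
\]
The same holds for $\tilde r$, with $g^{-1}$ and $\tilde a^N$. By Eq.~(\ref{eq:iso}), $\|h\cdot a^N-a^N\|^2$ involves only $h(0)$, $h^{-1}(0)$ and the $N\times N$ block of $U(h)$. For binary disorder all the averages are finite sums.

Suppose that $\av{|\omega|^{2\kappa}}<\infty$ for some $0<\kappa\le1$. We have $|w|^{2n}\le[n(1-|w|^2)]^{-\kappa}$ and $(1-|w_L|^2)^{-1}\le\|\mathbf M\|^2$. Hence
\[
\|(1-\Pi)a_L\|^2\le\av{\sum_{n>N}|w_L|^{2n}/n}\le\kappa^{-1}N^{-\kappa}C^L .
\]
Take $L$ to be a small multiple of $\ln N$. Since $a_L\to a$ exponentially, $\|(1-\Pi)a\|$ is bounded by a negative power of $N$. This completes the proof of (A).

The constant $1/\Delta$ diverges as $\sigma\to0$, so uniform estimates need a different argument. Assume now that $\av\omega=0$ and $\av{\omega^2}\le1$, and put $\mu_N=\sum_{n>N}|m_n|$. We claim that
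\begin{equation}
|\gamma_N-\gamma|\le C\gamma\,N^{9/2}\mu_N ,
\label{eq:reduce}
\end{equation}
where $C$ depends only on the distribution of $\omega$ and on an upper bound for $\mu_0$. The proof consists of three estimates, each carrying the same factor $s^2$.

First, the couplings are small:
\begin{equation}
|M_{nk}|\le4n^2s^2\quad(k\ne n),\qquad |u_n|\le3s^2 .
\label{eq:entries}
\end{equation}
For $s^2\ge1/2$ the bound on $M_{nk}$ follows from $|M_{nk}|\le1$. For $s^2<1/2$, note that $F(X)=w^n$ satisfies $|F''|\le4n^2$ and $|XF'|\le n$ in the upper half-plane. With $Z=R(X)$, Taylor's formula gives
\[
|\av{F(qZ-s\omega)}-F(Z)|\le2n^2s^2+n\ln(1/q)\le4n^2s^2 .
\]
Since $F(Z)=(\zeta w)^n$, Cauchy's estimate proves the bound. For $n\ge2$ we have $|u_n|\le\av{|\beta|^2}\le2s^2$, because $|\alpha|\ge1$ and $|\beta/\alpha|<1$. For $n=1$, use $(1+q)\beta/\alpha=\beta-is\omega\beta/\alpha$ and $\av\beta=s^2$.

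Second, the truncated system is stable. Let $f$ be a polynomial in $w$ of degree at most $N$ with $\|f\|=1$. Its mass in the disc $|w|^2\le1-1/(2N)$ is at least $(1-1/(2N))^N\ge1/2$. This disc lies in the strip $|\re X|\le4N$. Applying Eqs.~(\ref{eq:strip}) and (\ref{eq:varf}) in the variable $X$, we find
\[
1-|(Qf,f)|\ge\tfrac12(1-\|Qf\|^2)\ge\frac1{16}\av{\left\lceil\frac{8N}{s|\omega-\omega'|}\right\rceil^{-2}}.
\]
Fix $\delta\in(0,1]$ such that $|\omega-\omega'|\ge\delta$ with probability at least $\delta$. The right side is then at least $\delta^3s^2/(1296N^2)$, so
\begin{equation}
\|(1-\Pi A\Pi)^{-1}\|\le CN^2/s^2 .
\label{eq:stable}
\end{equation}

Third, $\gamma$ is not smaller than a multiple of $s^2$. Let $V_d$ be the translation $X\mapsto X+d$, and let $\hat a=(qR)\cdot a$. Then $g\cdot a=V_{-s\omega}\cdot\hat a$ and $a=\av{V_{-s\omega}\cdot\hat a}$. Translations commute, so
\[
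\|V_d\cdot a-a\|\le\|V_d\cdot\hat a-\hat a\| .
\]
Also $\|V_d\cdot a-a\|\ge\sqrt{\ln(1+d^2/4)}-2\|a\|$, and $\|a\|\le\mu_0$. Thus $\|V_d\cdot a-a\|\ge1$ for $|d|\ge d_0$, where $d_0$ depends only on the bound for $\mu_0$. Applying this to a multiple of $d$, the triangle inequality gives $\|V_d\cdot a-a\|\ge\lceil d_0/|d|\rceil^{-1}$ for every $d\neq0$. Equation~(\ref{eq:var}) now yields
\begin{equation}
\gamma\ge\frac14\av{\left\lceil\frac{d_0}{s|\omega-\omega'|}\right\rceil^{-2}}\ge s^2/C .
\label{eq:lower}
\end{equation}

We combine the three estimates. The $n$th component of the right side of Eq.~(\ref{eq:err}) is $n^{-1/2}\sum_{k>N}M_{nk}m_k$. By Eq.~(\ref{eq:entries}), that vector has norm at most $4N^2s^2\mu_N$. By Eq.~(\ref{eq:stable}), $\|\Pi a-a^N\|\le CN^4\mu_N$. Therefore
\[
|\gamma-\gamma_N|\le3s^2\left(\sqrt N\,\|\Pi a-a^N\|+\mu_N\right)\le Cs^2N^{9/2}\mu_N ,
\]
and Eq.~(\ref{eq:lower}) gives Eq.~(\ref{eq:reduce}). It remains to bound the $m_n$ uniformly.

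\section{Results and discussions}

For the Lorentzian distribution of half-width $\Gamma$ the method is exact. The splitting $\epsilon=\sigma\omega$ is arbitrary, so we choose $\sigma$ with $\sigma s=\Gamma$. Then $\omega$ has half-width $s$, and the Poisson formula evaluates $\av{g(0)^n}$ and $\av{\ln|\alpha|}$ at $\omega=-is$. There $g(0)=0$ and $\alpha=2$. Hence $b=0$ and
\[
\gamma_N=\gamma=\ln|z_0|,\qquad z_0+1/z_0=E+i\Gamma,
\]
for every $N$. This is the known result \cite{Lloyd,Ishii}.

We turn to Gaussian disorder, and allow a slightly larger class. Let $\omega=\rho G+\tilde\omega$, where $0<\rho\le1$, $G$ is a standard Gaussian independent of $\tilde\omega$, and
\begin{equation}
\av{e^{y\omega}}\le e^{y^2/2}\qquad\text{for all real }y .
\label{eq:subg}
\end{equation}
This implies $\av\omega=0$ and $\av{\omega^2}\le1$. The standard Gaussian is the case $\rho=1$, $\tilde\omega=0$.

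The idea is to move the site energies into the complex plane, which pushes $w_L$ away from the unit circle. The function $w_L^n$ is holomorphic and bounded by $1$ when the $\omega_k$ lie in the lower half-plane. Fix $\lambda\ge1$ and put
\[
p_k=q^{(L-k)/2},\qquad \tau_k=\lambda sp_k,\qquad\text{so that}\quad\sum_{k=1}^L\tau_k^2\le\lambda^2 .
\]
Shifting the contour of $G_k$ by $-i\tau_k/\rho$ multiplies its density by a factor of modulus $e^{\tau_k^2/(2\rho^2)}$. Hence
\begin{equation}
|\av{w_L^n}|\le e^{\lambda^2/(2\rho^2)}\av{|w(X_L)|^n},\qquad
X_k=qR(X_{k-1})-s\omega_k+is\tau_k,\quad X_0=i .
\label{eq:shift}
\end{equation}
The total cost of the shift does not depend on $s$ or $L$.

We measure the distance from $i$ by
\[
D(X)=\frac{|X-i|^2}{\im X}=\frac{4|w|^2}{1-|w|^2},
\]
which is invariant under $R$. It satisfies
\begin{equation}
\frac1{\im X}\le2+D(X),\qquad |w|^n\le\exp\left(-\frac{2n}{D(X)+4}\right).
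\label{eq:D}
\end{equation}

Let $Y_k=\lambda p_kD(X_k)$. We condition on the first $k-1$ steps, denote the conditional average by $\av\cdot_k$, and put
\[
Z=R(X_{k-1}),\qquad K=\sqrt q\,Y_{k-1}=\lambda qp_kD(Z),\qquad t=\frac{s\tau_k}{q\,\im Z+s\tau_k}.
\]
None of these depends on $\omega_k$. Since $X_k-i=q(Z-i)-s\omega_k+is(\tau_k-s)$ and $\lambda p_k/\im X_k=t/s^2$, we have
\[
Y_k=|W-\sqrt t\,\omega_k|^2,\qquad W=\sqrt t\,\frac{q(Z-i)}{s}+i\sqrt t\,(\tau_k-s).
\]
The first term of $W$ has modulus $\sqrt{(1-t)K}$, and $|\tau_k-s|\le\lambda s$. The Cauchy--Schwarz inequality gives
\[
|W|^2\le(1-t/2)(K+2\lambda^2s^2).
\]
For real $y$, write $e^{y^2/8}$ as the average of $e^{yG/2}$ over an auxiliary standard Gaussian $G$. Taking $y=\re W-\sqrt t\,\omega_k$ and using Eq.~(\ref{eq:subg}), we get
\[
\av{e^{Y_k/8}}_k\le(1-t/4)^{-1/2}\exp\frac{|W|^2}{8(1-t/4)} .
\]
For $0\le t\le1$ we have $(1-t/4)^{-1/2}\le e^{t/6}$ and $1-t/2\le(1-t/4)^2$. Therefore
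\begin{equation}
\ln\av{e^{Y_k/8}}_k\le\frac K8+\frac{\lambda^2s^2}{4}+t\left(\frac16-\frac K{32}\right).
\label{eq:drift}
\end{equation}

The last term in Eq.~(\ref{eq:drift}) is at most $5\lambda s^2$. This is clear if $K\ge16/3$. It is also clear if $q\le1/2$, since then $t\le2s^2$. In the remaining case Eq.~(\ref{eq:D}) gives
\[
t\le\frac{\lambda s^2p_k\,(2+D(Z))}{q}\le s^2\left(\frac{2\lambda}q+\frac K{q^2}\right)\le26\lambda s^2 .
\]
By Jensen's inequality, the numbers $\Lambda_k=\ln\av{e^{Y_k/8}}$ thus satisfy
\[
\Lambda_k\le\sqrt q\,\Lambda_{k-1}+s^2(\lambda^2/4+5\lambda),\qquad\Lambda_0=0.
\]
Since $s^2/(1-\sqrt q)\le2$, we conclude that
\begin{equation}
\av{e^{\lambda D(X_L)/8}}\le e^{\lambda^2/2+10\lambda}.
\label{eq:expmom}
\end{equation}
The parameters $E$, $\sigma$ and $L$ have dropped out.

Next, $2n/(D+4)+\lambda(D+4)/8\ge\sqrt{n\lambda}$. Combining this with Eqs.~(\ref{eq:shift}), (\ref{eq:D}) and (\ref{eq:expmom}), and letting $L\to\infty$, we obtain
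\[
|m_n|\le\exp\left(\lambda^2/\rho^2+11\lambda-\sqrt{n\lambda}\right)\qquad\text{for all }\lambda\ge1 .
\]
For $n\ge16/\rho^4$ take $\lambda=(\rho^4n/16)^{1/3}$. The exponent becomes $-3\lambda^2/\rho^2+11\lambda$, and $3\lambda^2/\rho^2>0.47(\rho n)^{2/3}$. For smaller $n$ use $|m_n|\le1$. Hence
\begin{equation}
|m_n|\le Ce^{-0.45(\rho n)^{2/3}},
\label{eq:gevrey}
\end{equation}
with $C$ depending only on $\rho$. Equation~(\ref{eq:reduce}) now gives
\[
|\gamma_N-\gamma|\le C\gamma\,e^{-0.4(\rho N)^{2/3}}\qquad\text{for all $E$ and $\sigma$,}
\]
with $C$ depending only on the distribution of $\omega$. The case $\rho=1$ is (B).

We now prove (C). If $q\le1/2$, then $1/q=|z_0|^2\le E^2+2\sigma^2$. So in the stated range $q\ge q_0=\min(1/2,1/(3B^2))$. Fix an integer $\ell\ge2$. In this proof the constants depend only on $\ell$, $q_0$ and the density $P$ of $\omega$.

Choose a point $(\omega,H)$ uniformly under the graph of $P$. The set $\{P>H\}$ is open. Let $I$ be its component containing $\omega$. Given $H$ and $I$, the variable $\omega$ is uniform on $I$. Let $\eta\in(0,1]$ be the distance from $\omega$ to the nearer end of $I$.

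Deform $I$ into the path $\omega-i\tau\eta$, which has the same endpoints. The line element is multiplied by a factor of modulus $\sqrt{1+\tau^2}$. Doing this at each site with $\tau_k=sp_k$ gives
\[
|\av{w_L^n}|\le e^{1/2}\av{|w(X_L)|^n},\qquad X_k=qR(X_{k-1})-s\omega_k+is^2p_k\eta_k,\quad X_0=i .
\]
Define $Y_k$, $Z$ and $K$ as before, with $\lambda=1$. Then
\[
X_k-i=q(Z-i)+s\chi,\qquad \chi=-\omega_k+is(p_k\eta_k-1),\qquad|\chi|\le2,\quad|\av\chi|\le s .
\]
We shall choose $K_0\ge1$ and show that
\begin{equation}
\av{Y_k^\ell}_k\le(1+s^2/4)K^\ell+Cs^2 .
\label{eq:boxdrift}
\end{equation}

Suppose first that $K\ge K_0$. Then $D(Z)\ge1$, which forces $|Z-i|\ge1/2$. So $y=s/[q(Z-i)]$ satisfies $|y|\le2/q_0$, and
\[
Y_k=K\,\frac{|1+y\chi|^2}{1+K|y|^2\eta_k}.
\]
Taylor's formula gives
\[
\av{|1+y\chi|^{2\ell}}_k\le1+2\ell s|y|+C|y|^2\le1+s^2/4+C_1|y|^2 .
\]
If $|y|\le1/4$, then $|1+y\chi|^{2\ell}\ge4^{-\ell}$. Moreover $1-(1+K|y|^2\eta)^{-\ell}\ge\frac12\eta\min(1,K|y|^2)$. With $c_1=4^{-\ell}\av\eta/2$, it follows that
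\[
\av{Y_k^\ell}_k/K^\ell\le1+s^2/4+C_1|y|^2-c_1\min(1,K|y|^2).
\]
Choose $0<y_0\le1/4$ with $C_1y_0^2\le c_1$, and require $K_0\ge C_1/c_1$. This proves Eq.~(\ref{eq:boxdrift}) for $|y|\le y_0$. For $|y|>y_0$,
\[
\av{Y_k^\ell}_k/K^\ell\le(1+4/q_0)^{2\ell}\av{(1+K_0y_0^2\eta)^{-\ell}}.
\]
Since $\eta>0$ almost surely, this is at most $1$ once $K_0$ is large enough. We fix such a $K_0$.

Suppose next that $K<K_0$. Using $\im X_k\ge q\,\im Z$, we have $Y_k\le|W+sJ\chi|^2$. Here $W$ and $J$ depend only on the past, $|W|^2=K$, and by Eq.~(\ref{eq:D})
\[
J^2=\frac{p_k}{q\,\im Z}\le\frac2{q_0}+\frac{K_0}{q_0^2}.
\]
Taylor's formula and $|\av\chi|\le s$ give $\av{Y_k^\ell}_k\le K^\ell+Cs^2$. So Eq.~(\ref{eq:boxdrift}) holds in all cases.

Since $K^\ell\le(1-s^2/2)Y_{k-1}^\ell$, we obtain $\av{Y_k^\ell}\le(1-s^2/4)\av{Y_{k-1}^\ell}+Cs^2$. Hence $\av{D(X_L)^\ell}\le4C$. Equation~(\ref{eq:D}) gives $|w|^n\le\ell!\,[(D+4)/(2n)]^\ell$, and so $|m_n|\le Cn^{-\ell}$. By Eq.~(\ref{eq:reduce}) the relative error is at most $CN^{11/2-\ell}$. As $\ell$ is arbitrary, (C) follows.

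The band center offers a check that can be done by hand. For standard Gaussian $\omega$ and $E=0$, we have $\zeta=-1$ and $s^2=\sigma^2/(1+\sigma^2)$. Up to $O(s^4)$,
\[
\gamma_0=s^2/8,\qquad u_2=M_{20}=-s^2/4,\qquad M_{22}=1-3s^2 ,
\]
while $M_{11}+1$, $M_{10}$, $M_{12}$, $M_{21}$ and $u_1$ are $O(s^2)$. Thus $\gamma_0$ reproduces ordinary perturbation theory. For $N=2$ we find $m_2^N=-1/12+O(s^2)$ and
\[
\gamma_2=\tfrac{11}{96}\sigma^2+O(\sigma^4)\approx0.1146\,\sigma^2 .
\]
The known anomalous value is $12\sigma^2/105.045\approx0.1142\,\sigma^2$ \cite{KW,DG,IRT}. Two unknowns already give it to about $0.3\%$.

The estimates also relate the Gaussian and Lorentzian models, a connection suggested in \cite{KQW}. Equations~(\ref{eq:gamma}), (\ref{eq:entries}) and (\ref{eq:gevrey}) give $|\gamma-\gamma_0|\le Cs^2$. In addition,
\[
\tfrac12\ln\frac1{4q}\le\gamma_0\le\tfrac12\ln\left(1+\frac{s^2}{2q}\right).
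\]
Together with Eq.~(\ref{eq:lower}), these bounds imply
\[
C^{-1}\ln|z_0|\le\gamma\le C\ln|z_0|\qquad\text{for all $E$ and $\sigma$.}
\]
So the Gaussian exponent is within an absolute factor of the Lorentzian exponent of half-width $\sigma s$. As $\sigma\to0$, Eq.~(\ref{eq:q}) gives $s^2\simeq\sigma^2/(1-E^2/4)$ inside the band and $s^2\simeq(2\sigma)^{2/3}$ at its edges. These are the known orders of magnitude of $\gamma$.

Finally, Eq.~(\ref{eq:main}) shows that $d$ significant digits of $\xi$ require only $N=O(d^{3/2})$ unknowns for Gaussian disorder. Once the one-dimensional averages $M_{nk}$, $u_n$ and $\gamma_0$ are known, the solution takes $O(d^{9/2})$ arithmetic operations. By Eqs.~(\ref{eq:stable}) and (\ref{eq:lower}), a large localization length costs only $O(\ln(1/s))$ additional digits of working precision, and $s^2\ge\sigma^2/(1+\sigma^2)$.

\section{Conclusions}

We have parametrized the transfer matrix around a self-consistent point of the upper half-plane and reduced the localization length to a finite linear system. The method converges for every distribution with a logarithmic moment and supplies its own error bar. For Gaussian disorder, the size of the system needed for a given relative accuracy is bounded independently of the energy and the disorder strength. For the box distribution the same holds in any bounded range of these parameters, including the limit of vanishing disorder.

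We have not evaluated the prefactors $C$ in (B) and (C), so in an actual calculation the error should be certified by Eq.~(\ref{eq:bar}). For singular distributions such as the binary one we have proved (A), but not a rate uniform in $\sigma$. Coupled chains and correlated disorder are not covered.

\end{document}
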